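# Connecting balls with minimum sum of radii: an FPTAS, NP-hardness, and a PTAS in every metric

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In the *Connected Range Assignment* problem (CRA) we are given a metric space $P$ on $n\ge2$ points, with distances $|pq|$. We must assign radii $r_p\ge0$ of minimum sum so that the graph with edges $\{pq:|pq|\le r_p+r_q\}$ is connected. In *bounded CRA*, all radii must also be at most a given $\beta$. Let $f(k)$ be the supremum, over all metrics, of the ratio between the best solution with at most $k$ positive radii and the optimum OPT.

### Previous results

The best results I know of are due to Chambers, Fekete, Hoffmann, Marinakis, Mitchell, Srinivasan, Stege and Whitesides [1]. They give:

- a PTAS in the Euclidean plane, with running time $n^{O(1/\varepsilon)}$;
- a $4/3$-approximation in general metrics, by showing $f(2)\le4/3$;
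- the lower bound $f(k)\ge1+2^{-(k+1)}$ for general $k$;
- NP-hardness of bounded CRA in planar weighted graphs, with a sketch for planar point sets.

They leave the complexity of CRA open, suggesting that it may be polynomial, and they conjecture that $f(k)\to1$. They also ask for a PTAS for bounded CRA, which their conference version sketches only under an extra assumption on the input.

### New results

Throughout, $0<\varepsilon\le1/2$. All algorithms are deterministic. Constants in Euclidean statements depend on the fixed dimension $d$.

**Theorem 1 (FPTAS).** CRA in $\mathbb R^d$ can be $(1+\varepsilon)$-approximated in time $(n/\varepsilon)^{O(1)}$. On a real RAM with the floor function, time $O(n)+2^{O(\log^2(1/\varepsilon))}$ also suffices.

**Theorem 2 (all metrics).** In an arbitrary metric, CRA can be $(1+\varepsilon)$-approximated in time $2^{O(\log^6(1/\varepsilon))}\,n^{O(\log(1/\varepsilon))}$.

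**Theorem 3 (hardness).**

(a) CRA is NP-hard, even for integer points on a line.

(b) An approximation scheme for general metrics with running time $g(\varepsilon)\,n^{o(\log(1/\varepsilon))}$ would solve $k$-Dominating Set on $N$-vertex graphs in time $g'(k)N^{o(k)}$. One with running time $g(\varepsilon)\,n^{O(1)}$ would imply FPT = W[2].

**Theorem 4 (few balls).** In any metric, any solution can be converted in polynomial time into one with at most $k(\varepsilon)=2^{O(\log^2(1/\varepsilon))}$ positive radii and at most $1+\varepsilon$ times the cost. Moreover,
$$1+\frac1{8k+2}\le f(k)\le1+2^{-\Omega(\sqrt{\log k})}.$$

**Theorem 5 (bounded radii).** Bounded CRA in $\mathbb R^d$ has a PTAS with running time $(n/\varepsilon)^{O(1/\varepsilon^{d-1})}$.

Theorems 1 and 2 each strengthen the PTAS of [1]. Theorems 3(a), 4 and 5 settle the three questions above. As in Section 3 of [1], the bound $\beta$ is common to all points. I do not treat point-dependent bounds.

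### Related techniques

For min-sum-radii *clustering*, which has no connectivity constraint, Gibson et al. give an exact Euclidean algorithm [2] and a metric QPTAS [3]. Grandoni, Gupta and Yadav [4] give a parameterized approximation scheme.

From [2] I borrow the idea of box separators that meet few optimal balls. From [3] I borrow the idea of cutting along random spheres and guessing the balls that are cut. The geometric radii in Theorem 3(b) follow the clustering reductions of [3] and Gadekar [5]. Theorem 5 uses shifting [6], much as it is used for connected domination [7].

## 2. Preliminaries

A *ball* is a pair $b=(c_b,r_b)$ with $c_b\in P$ and $r_b>0$. We say that $b$

- *covers* a point $p$ if $|c_bp|\le r_b$;
- *touches* a ball $a$ if $|c_ac_b|\le r_a+r_b$;
- *swallows* $a$ if $|c_ac_b|+r_a\le r_b$.

The *weight* $w(F)$ of a family of balls is its sum of radii. Connectivity refers to the touching graph. A family is *feasible* if it is connected and covers $P$.

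The positive radii of a CRA solution form a feasible family, since two balls covering a common point touch. Conversely, a feasible family gives a solution of no larger cost: keep the largest radius at each center, and give all other points radius zero. We use both descriptions.

Let $\Delta$ be the diameter of $P$. The triangle inequality gives the following facts.

**(F1)** A connected family of weight $W$ is swallowed by $(c,2W)$, for each of its centers $c$. If one of its balls touches $b$, it is swallowed by $(c_b,r_b+2W)$. Every feasible family has weight at least $\Delta/2$.

**(F2)** Replacing some balls by new ones preserves feasibility, provided every removed ball is swallowed by a new ball and every new ball swallows a removed one.

**(F3)** If $a$ covers $c_b$, then $(c_a,r_a+r_b)$ swallows both $a$ and $b$.

## 3. Few balls suffice

**Lemma 6.** Let $C$ be a connected family of weight $W$, and let $0<\gamma<1$. In polynomial time one can replace $C$, as in (F2), by a family of weight at most $(1+5\gamma)W$ consisting of

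- at most $1/\gamma$ *final* balls, and
- at most $1/\gamma^2$ disjoint connected subfamilies of $C$, of total weight at most $5W/6$.

*Proof.* We first find $C_0\subseteq C$ with $w(C_0)\ge W/6$, and a replacement $N$ for $C_0$ with $|N|\le1/\gamma$ and $w(N)\le w(C_0)+3\gamma W$. Call a ball *large* if its radius exceeds $\gamma W$. Fix a spanning tree of $C$.

If the large balls weigh at least $W/6$, let $C_0=N$ be the set of large balls.

If every tree path weighs at most $W/2$, then one ball of radius $W$ swallows $C$, by (F1) applied to the paths from a fixed root. Take $C_0=C$.

Otherwise, take a path $b_1,\dots,b_m$ of weight $H>W/2$. Lay out consecutive intervals of lengths $2r_{b_i}$ on $[0,2H]$. The distance between two centers is at most the distance between the midpoints of their intervals.

Put $\ell=2H/3>W/3$. The intervals of large balls have total length less than $W/3$. So for some $x\in[0,\ell]$, none of $x$, $x+\ell$, $x+2\ell$ lies in such an interval. Let these points lie in the intervals of $b_i,b_j,b_l$, with $i\le j\le l$. Then $C_0=\{b_i,\dots,b_l\}$ weighs at least $\ell$. It is swallowed by the single ball $(c_{b_j},\ell+3\gamma W)$, which we take as $N$.

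In every case, each component of $C\setminus C_0$ touches a ball of $N$. Enlarge each ball of $N$ by $2\gamma^2W$, at total cost at most $2\gamma W$. These are the final balls. By (F1) they swallow all components of weight at most $\gamma^2W$, which we delete. At most $1/\gamma^2$ components remain. ∎

**Proof of the upper bounds in Theorem 4.** Start with a feasible family of weight $R$, and put $\gamma=\varepsilon/60$. Apply Lemma 6 recursively to the remaining subfamilies for $J=\lceil\log_{6/5}(2/\varepsilon)\rceil$ rounds. The weight increases by at most $5\gamma R\sum_{j\ge0}(5/6)^j=\varepsilon R/2$.

The subfamilies left at the end weigh at most $\varepsilon R/2$ in total. By (F1), replace each by one ball of twice its weight. The result has weight at most $(1+\varepsilon)R$ and at most $2\gamma^{-2J}=2^{O(\log^2(1/\varepsilon))}$ balls. Solving for $\varepsilon$ bounds $f(k)$. ∎

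The lower bound on $f(k)$ is proved in Section 7.

## 4. A dynamic program

Fix a set $\mathcal B$ of balls, a collection $\mathcal X$ of subsets of $P$, an integer $q\ge2$ and a number $\eta\ge0$. Write $b^+=(c_b,(1+\eta)r_b)$, and use the same notation for families.

A *decomposition of width $q$* of a feasible $F\subseteq\mathcal B$ is a finite rooted binary tree. Its nodes are triples $(X,S,A)$, where $X\in\mathcal X$ and $S,A\subseteq F$ are disjoint. It must satisfy the following conditions.

- **(D1)** At the root, $S=\{b_0\}$, $A=F\setminus\{b_0\}$, and $b_0$ covers $P\setminus X$.
- **(D2)** At every node, $|S|\le q$, and every ball of $F$ touching a ball of $A$ lies in $A\cup S$.
- **(D3)** At a node with children $(X_i,S_i,A_i)$, $i=1,2$, we have $A=U\sqcup A_1\sqcup A_2$, where $|U|\le q$, $S_i\subseteq S\cup U$, and $U$ covers $X\setminus(X_1\cup X_2)$.
- **(D4)** At a leaf, either $A=\emptyset$ and $S$ covers $X$, or there is $b\in S$ such that $b^+$ covers $X$ and touches every ball of $S$.

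**Lemma 7.** Suppose some feasible $F\subseteq\mathcal B$ has such a decomposition. Given only $P,\mathcal B,\mathcal X,q,\eta$, one can find a feasible family of weight at most $(1+\eta)w(F)$ in time $(n|\mathcal X|)^{O(1)}(q|\mathcal B|)^{O(q)}$.

*Proof.* A *state* is a triple $(X,S,\pi)$, where $X\in\mathcal X$, $S\subseteq\mathcal B$, $|S|\le q$, and $\pi$ is a partition of $S$. A *witness* for it is a set $Z\subseteq\mathcal B$ such that $(S\cup Z)^+$ covers $X$, each of its components meets $S^+$, and each block of $\pi$ lies in one component. The following two rules produce witnesses.

1. The empty set is a witness whenever it satisfies the definition.
2. Let $Z_i$ be a witness for $(X_i,S_i,\pi_i)$, $i=1,2$. Let $U\subseteq\mathcal B$ be such that $|U|\le q$, $S_i\subseteq S\cup U$, and $U$ covers $X\setminus(X_1\cup X_2)$. Join two balls of $S\cup U$ if they touch or share a block of $\pi_1$ or $\pi_2$. If each component of this graph meets $S$, and each block of $\pi$ lies in one component, then $U\cup Z_1\cup Z_2$ is a witness for $(X,S,\pi)$.

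Apply all instances of the rules in rounds, storing the lightest witness found for each state. The *cost* of a derivation is the total weight of its sets $U$. After $j$ rounds, a stored witness weighs at most the cost of any derivation with at most $j$ levels. A cheapest derivation need not repeat a state along a branch, so as many rounds as there are states suffice. Output the lightest $(\{b\}\cup Z)^+$ over the states $(X,\{b\},\pi)$ in which $b$ covers $P\setminus X$. This family is feasible.

For a node $(X,S,A)$, let $\pi$ be the partition of $S$ induced by the components of $S\cup A$. We show by induction that $(X,S,\pi)$ has a derivation of cost at most $w(A)$. At a leaf, rule 1 applies by (D4).

At an internal node, every component of $S\cup A$ meets $S$, by (D2), the connectivity of $F$, and $b_0\notin A$. Consider a path in $S\cup A$ with both ends in $S\cup U$. By (D2) and (D3), each maximal run of balls from $A_1\cup A_2$ lies in a single $A_i$. The two balls flanking the run then share a block of $\pi_i$. So the ends of the path are connected in the graph of rule 2, and that rule applies. The claim at the root proves the lemma. ∎

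## 5. Euclidean space

We treat bounded and unbounded radii together. A radius above $\Delta$ is never needed. So we may replace $\beta$, possibly infinite, by the minimum of $\beta$ and the $\ell_1$-diameter of $P$. Then $\beta\le d\Delta$, and unbounded instances have $\Delta\le\beta$.

Let $G$ join the pairs at distance at most $2\beta$. We assume that $G$ is connected, since otherwise there is no solution. To *saturate* a point is to give it radius $\beta$. Saturating both ends of suitable edges of $G$ gives:

**(Repair)** An assignment with $j$ components can be made connected at extra cost at most $2\beta(j-1)$.

*Cells* are the half-open cubes of a grid of side $\beta/d$. A saturated point covers its whole cell.

**Proposition 8.** If $\Delta\le K\beta$ with $K\ge1$, bounded CRA can be $(1+\varepsilon)$-approximated in time $(nK/\varepsilon)^{O(K^{d-1})}$.

*Proof.* Put $u=\beta/\lceil2dn/\varepsilon\rceil$ and $\mathcal B=P\times\{u,2u,\dots,\beta\}$. Let $F\subseteq\mathcal B$ be a lightest feasible family, with as few balls as possible. Rounding up an optimum shows $w(F)\le\mathrm{OPT}+nu\le(1+\varepsilon)\mathrm{OPT}$. We regard balls as solid Euclidean balls.

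*Claim A. The balls of $F$ centered in one cell weigh $O(\beta)$.*

Set their radii to zero. Every lost edge has both ends within $2\beta$ of the cell. Saturate one point in each of the $O(1)$ occupied cells within that distance. There are now $O(1)$ components, which we repair. We have added only $O(\beta)$, so the claim follows from the minimality of $F$.

*Claim B. Let $Q$ be an axis-parallel box with longest side $\ell$. Some cross-section of $Q$, orthogonal to that side and in its middle third, meets $O(1+(\ell/\beta)^{d-1})$ balls of $F$.*

A uniformly random such cross-section meets a ball of radius $r$ with probability at most $6r/\ell$. If $\ell>\beta/(d+3)$, then by Claim A the balls meeting $Q$ weigh $O(\beta(\ell/\beta)^d)$, and averaging proves the claim.

Now suppose $\ell\le\beta/(d+3)$. Divide the balls meeting $Q$ into three classes.

- *Radius at most $\ell$.* If there are any, then $u\le\ell$, and one ball of $\mathcal B$ of radius at most $(d+4)\ell$ swallows them all. By (F2) they weigh $O(\ell)$. So some cross-section meets $O(1)$ of them.
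- *Radius above $\beta/2$.* There are $O(1)$ of these, by Claim A.
- *Radius in $(\ell,\beta/2]$.* By (F3) and minimality, none covers the center of another. Fix $z\in Q$. The centers are more than $\ell$ apart, so $O(1)$ of them lie within $2d\ell$ of $z$. Suppose two others, $c$ and $c'$, subtend an angle of at most $1/2$ at $z$, with $|cz|\ge|c'z|>2d\ell$. Then
$$|cc'|\le(|cz|-|c'z|)+\tfrac12|c'z|<|cz|-d\ell.$$
The ball at $c$ meets $Q$, so its radius is at least $|cz|-d\ell$. It therefore covers $c'$, a contradiction. So the directions from $z$ are $1/2$-separated, and this class has $O(1)$ balls.

This proves Claim B.

Take a cube of side $O(K\beta)$ whose interior contains all balls of $F$. Split it recursively into closed boxes by Claim B, until all sides are shorter than $u$. Fix $b_0\in F$. For a box $Q$, define:

- $X=P\cap Q$;
- $S$ consists of $b_0$ and the balls meeting $\partial Q$;
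- $A$ consists of the other balls contained in $Q$.

Each facet of $Q$ lies in an earlier cross-section or in the boundary of the initial cube. Hence $|S|=O(K^{d-1})$. For (D3), let $U$ consist of the balls of $A$ meeting the chosen cross-section. No ball fits in a leaf box, so there $A=\emptyset$ and $S$ covers $X$.

This is a decomposition of width $O(K^{d-1})$, where $\mathcal X$ consists of the $n^{O(1)}$ intersections of $P$ with boxes. Apply Lemma 7 with $\eta=0$. For rational input, all tests compare squared distances with rationals, so the bit complexity is polynomial as well. ∎

**Proof of Theorem 1.** The first bound is Proposition 8 with $K=1$.

For the second, put $k=k(\varepsilon)$. Compute the largest distance $\Delta'\in[\Delta/2,\Delta]$ from one input point. Keep one representative in each occupied cube of a grid whose cubes have diameter $\delta=\varepsilon\Delta'/k$. This leaves a set $P'$ of $O((k/\varepsilon)^d)$ points.

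By Theorem 4, $P$ has a solution with at most $k$ balls and weight at most $(1+\varepsilon)\mathrm{OPT}(P)$. Move its centers to their representatives and add $\delta$ to each radius. This shows $\mathrm{OPT}(P')\le(1+3\varepsilon)\mathrm{OPT}(P)$.

Run the FPTAS on $P'$, reduce the result to at most $k$ balls by Theorem 4, and add $\delta$ to each radius. The outcome is feasible for $P$ and weighs $(1+O(\varepsilon))\mathrm{OPT}(P)$. Rescale $\varepsilon$. ∎

**Proof of Theorem 5.** By Proposition 8 we may assume $\Delta>\beta$, so $\mathrm{OPT}\ge\beta/2$.

We first show that $O(\mathrm{OPT}/\beta)$ cells are occupied. Take a maximal set $Y\subseteq P$ with pairwise distances above $6\beta$. The number of occupied cells is $O(|Y|)$. If $|Y|\ge2$, follow a path of the optimal solution from each $y\in Y$ until it first reaches distance more than $\beta$ from $y$. This path stays within $3\beta$ of $y$, and its radii sum to at least $\beta/2$. The paths are disjoint, so $|Y|\le2\,\mathrm{OPT}/\beta$.

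Group the cells into cubical *blocks* with $\kappa$ cells per side. Call an occupied cell *marginal* if it lies within $2\beta$ of another block. Each cell is marginal for $O(1)$ of the $\kappa$ diagonal shifts of the blocks. So we can choose a shift with $m=O(\mathrm{OPT}/(\kappa\beta))$ marginal cells.

A *piece* is a component of $G$ after the edges between blocks are deleted. Pieces have diameter at most $\kappa\beta$. Solve each piece by Proposition 8, giving singletons radius zero, and then repair.

If there is one piece, we are done. Otherwise each piece contains all points of some marginal cell, so the repair costs at most $2\beta m$.

To bound the optima of the pieces, take an optimal solution, ignore its edges between blocks, and saturate one point in each marginal cell. Every component now contains one of these points. Repairing inside the pieces shows that their optima sum to at most $\mathrm{OPT}+3\beta m$.

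The output therefore costs at most $(1+\varepsilon)(\mathrm{OPT}+3\beta m)+2\beta m$. Take $\kappa=\lceil1/\varepsilon\rceil$ and rescale $\varepsilon$. ∎

## 6. Arbitrary metrics: proof of Theorem 2

We decompose a near-optimal solution along spheres. The main task is to describe every resulting set using only $O(\log(1/\varepsilon))$ freely chosen points. The decomposition is random, but it is used only in the analysis.

### 6.1 A sparse near-optimal solution

Let $M=2^L$ be the least power of two that is at least $2k(\varepsilon)/\varepsilon$. Then $L=O(\log^2(1/\varepsilon))$. Scale distances so that $\Delta=M$.

Let $F$ be a lightest feasible family with integer radii, with as few balls as possible. Rounding up the family from Theorem 4 gives $w(F)\le(1+2\varepsilon)\mathrm{OPT}$. Also $M/2\le w(F)\le M$. Hence $|F|\le M$ and $F\subseteq\mathcal B:=P\times\{1,\dots,M\}$. We assume $|F|\ge2$, since a single ball has a one-node decomposition with $X=\emptyset$.

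For $x\in P$, let $F(x,t)$ be the set of balls of $F$ swallowed by $(x,t)$, and let $\mu(x,t)$ be its weight. Minimality gives three properties.

- **(M1)** No ball of $F$ covers the center of another.
- **(M2)** $\mu(x,t)\le2t$.
- **(M3)** For $b\in F$, there are at most $L+1$ disjoint connected subfamilies of $F\setminus\{b\}$ that each touch $b$.

(M1) follows from (F3). For (M2), if $F(x,t)\ne\emptyset$ then $t\ge1$, and we can replace $F(x,t)$ by $(x,\lceil t\rceil)$.

For (M3), let the weights be $w_1\ge w_2\ge\cdots$, and put $T_j=\sum_{i\ge j}w_i$. By (F1), enlarging $b$ by $2w_j$ swallows the subfamilies $j,j+1,\dots$. Thus $T_j\le2w_j$, and so $T_{j+1}\le T_j/2$. Every nonzero $T_j$ lies in $[1,M]$, which proves (M3).

### 6.2 The decomposition

Each node has a set $X\subseteq P$ and a *level* $t$, a power of two. Let $A(X)$ be the set of balls of $F$ centered in $X$. We maintain three invariants: $A(X)$ covers $X$, $\operatorname{diam}X\le t$, and all radii in $A(X)$ are at most $t$. By (M2), $w(A(X))\le4t$.

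We use two operations.

- To *expose* $U\subseteq A(X)$, delete from $X$ all points covered by $U$. By (M1), this removes exactly $U$ from $A(X)$.
- A *cut* $(x,\rho)$ *crosses* $b\in A(X)$ if $\bigl||xc_b|-\rho\bigr|\le2r_b$. To perform the cut, expose the crossed balls. Then split the remaining points into an *inner* child, with $|xp|\le\rho$, and an *outer* child.

An uncrossed ball covers points only on the side of its center, so the covering invariant is preserved. Uncrossed balls on opposite sides do not touch.

The root has level $M$ and is obtained from $P$ by exposing one ball $b_0$. A ball is *exposed above* a node if it is $b_0$ or was exposed at a proper ancestor. Any other ball outside $A(X)$ was separated from $X$ by a cut that did not cross it. Hence:

**(I)** If $b\in F\setminus A(X)$ is not exposed above $X$, then $b$ touches no ball of $A(X)$, and $|c_bp|>2r_b$ for all $p\in X$.

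Let $S(X)$ consist of the balls $b$ exposed above $X$ with $|c_bp|\le r_b+t$ for some $p\in X$. Levels will never increase down the tree. So by (I), the triples $(X,S(X),A(X))$ satisfy (D1)–(D3), apart from the size bounds.

The root and all inner children are called *regions*. Put $\alpha=10^{-6}$. A region $X$ of level $t$ is processed as follows.

**Step 0.** If $X$ is empty, or some $b\in S(X)$ has $r_b\ge3t/\varepsilon$, make $X$ a leaf. In the latter case $(c_b,r_b+3t)$ covers $X$ and touches every ball of $S(X)$, so (D4) holds with $\eta=\varepsilon$. Otherwise call $X$ *active* and continue.

**Step 1.** Expose the balls of $A(X)$ with radius above $t/16$. There are fewer than 64. One child is an empty leaf, and the other is the *remainder*. Each later cut is applied to the remainder. Its inner child is a region of level $t/2$, and its outer child is the new remainder, of level $t$.

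**Step 2 (heavy cuts).** Call $x$ *heavy* if $\mu(x,t/16)\ge\alpha t$. While the remainder contains a heavy point $x$, cut at $(x,\rho)$. Choose $\rho$ uniformly at random among the values in $[t/8,t/4]$ that cross at most 256 balls.

A uniform $\rho\in[t/8,t/4]$ crosses at most $32\,w(A(X))/t\le128$ balls in expectation. So at least half of the interval is allowed, and $\rho$ has density at most $16/t$.

The chosen points $x$ are more than $t/8$ apart. Their families $F(x,t/16)$ are therefore disjoint, and they lie in $F(y,2t)$ for any $y\in X$. By (M2) there are at most $4/\alpha$ heavy cuts.

**Step 3 (light cuts).** While the remainder is nonempty, let $x$ be its first point in the input order. Let $\nu$ be the measure on $\mathbb R$ with mass $r_b$ at $|xc_b|$ for each $b\in F(x,t/16)$. Since $x$ is not heavy, $\nu(\mathbb R)<\alpha t$. Cut at $(x,\rho)$, where $\rho\in[t/64,t/32]$ satisfies
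$$\nu([\rho-\sigma,\rho+\sigma])<\sigma/100\quad\text{for all }\sigma>0.\tag{1}$$
Such a $\rho$ exists: by the Vitali covering lemma, the values violating (1) have measure at most $5\cdot200\,\nu(\mathbb R)<t/1000$. The final, empty remainder is a leaf.

Inner children satisfy the invariants at level $t/2$, and regions of level below 1 are empty. So the tree is finite.

**Lemma 9.** A light cut crosses no ball, and replacing $\rho$ by the integer $\lfloor\rho\rfloor\in[1,M]$ gives the same two sets. If $Y$ is the remainder at the start of Step 3, that step makes at most $(L+1)|S(Y)|$ cuts.

*Proof.* A ball $b\in A(Y)$ has $r_b\le t/16$ and a center that is not heavy. Hence $r_b<\alpha t$. If $b$ were crossed, it would lie in $F(x,t/16)$ and violate (1) with $\sigma=2r_b$.

Every point $p$ of the remainder is thus covered by an uncrossed ball of radius at least 1. So $\bigl||xp|-\rho\bigr|>1$, which justifies rounding $\rho$.

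Each inner child contains a whole component of $A(Y)$. Since $F$ is connected, each such component touches a ball of $S(Y)$. Now apply (M3). ∎

In particular, processing one region exposes only $O(1)$ balls.

### 6.3 The width

Let $h=\lceil C\log_2(1/\varepsilon)\rceil$, where $C$ is a sufficiently large absolute constant. Let $y$ be a center of $F$ and let $t\in[1,M]$ be a level. Call a heavy cut $(x,\rho)$ *bad for $(y,t)$* if it is made at a node that contains $y$ and has level above $2^ht$, and $\bigl||xy|-\rho\bigr|\le5t$.

**Lemma 10.** With positive probability, every pair $(y,t)$ has fewer than $h$ bad cuts.

*Proof.* The nodes containing $y$ form a chain, with at most $4/\alpha$ heavy cuts per level. Conditioned on all earlier choices, the $i$-th heavy cut at level $2^jt$ is bad with probability at most $160\cdot2^{-j}$. Summed over $i$ and $j>h$, these bounds total at most $\lambda=(640/\alpha)2^{-h}$.

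A union bound over $h$-element sets of indices $(i,j)$ shows that $h$ bad cuts occur with probability at most $\lambda^h\le2^{-h^2/2}$. There are at most $M(L+1)=2^{O(\log^2(1/\varepsilon))}$ pairs $(y,t)$. For large $C$, a second union bound finishes the proof. ∎

Fix such an outcome.

**Lemma 11.** Every node has $|S(X)|=O(h)$.

*Proof.* First let $X$ be an active region of level $t$, and choose a center $y\in X$. Every $b\in S(X)$ satisfies $|yc_b|\le r_b+2t$ and $r_b<3t/\varepsilon$.

For $\tau\ge t$, the balls of $S(X)$ with radius in $(\tau,2\tau]$ lie in $F(y,6\tau)$. By (M2) there are fewer than 12 of them. So $O(h)$ balls of $S(X)$ have radius above $t$.

Now consider the balls of $S(X)\setminus\{b_0\}$ with radius at most $t$. Only $O(h)$ were exposed at levels up to $2^ht$. Each of the others is too small to have been exposed in Step 1, so it was crossed by a heavy cut $(x,\rho)$. Then $\bigl||xy|-\rho\bigr|\le2t+3t$, and that cut is bad for $(y,t)$. There are at most $256h$ such balls.

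Finally, every non-root node is created while processing an active region $X$. Its set $S$ lies in the union of $S(X)$ and the $O(1)$ balls exposed during that processing. ∎

### 6.4 Short descriptions of the sets

A *free operation* on a set intersects it with, or subtracts from it, an arbitrary set $\{p:|xp|\le\rho\}$ with $x\in P$ and $\rho\ge0$. There are at most $2n^2$ free operations.

A *canonical operation* does the same, but $x$ must be the first point of the current set and $\rho\in\{1,\dots,M\}$. There are only $2M$ choices.

**Lemma 12.** The set at every node is obtained from $P$ by $O(h)$ free operations and $O(h^2L)$ canonical operations.

*Proof.* Call a region a *checkpoint* if it is the root, or if it has level $16s$ and contains a center $y$ with $\mu(y,s)\ge s/4$.

*(i) A checkpoint is obtained by $O(h)$ free operations.*

This is clear for the root. Let $X$ be another checkpoint, of level $t=16s$. Start with $B=\{p:|yp|\le t\}\supseteq X$. We obtain $X$ by removing the points covered by the balls exposed above $X$, and keeping the side containing $y$ of every ancestor cut.

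An exposed ball that covers a point of $B$ lies in $S(X)$, so $O(h)$ balls matter. A cut matters only if $\bigl||xy|-\rho\bigr|\le t$. By Lemma 10, $O(h)$ heavy cuts matter.

No light cut matters. To see this, consider an ancestor level $\tau\ge32s$.

- If $\tau\le1024s$, then $\mu(y,\tau/16)\ge s/4\ge\alpha\tau$. So $y$ is heavy at level $\tau$ and leaves the remainder before Step 3.
- If $\tau>1024s$, suppose a light cut has $\bigl||xy|-\rho\bigr|\le16s$. Then $F(y,s)\subseteq F(x,\tau/32+17s)\subseteq F(x,\tau/16)$. These balls give $\nu([\rho-17s,\rho+17s])\ge s/4$, contradicting (1).

*(ii) Every active region $X$ of level $t$ is, or descends from, a checkpoint of level at most $2^ht$.*

If $2^ht\ge M$, take the root. Otherwise choose a center $y\in X$. Starting from its ball, grow a connected subfamily of $F$ one ball at a time until its weight $W$ first reaches $t/2$. This is possible because $w(F)\ge M/2$.

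Let $b$ be the last ball added. By (F1), $|yc_b|\le t+r_b$. If $r_b>t$, then $b\notin A(X)$ and $|yc_b|\le2r_b$. By (I), $b$ is then exposed above $X$, so $b\in S(X)$. Since $X$ is active, $r_b<3t/\varepsilon$. In all cases, $W\le4t/\varepsilon$.

Let $s$ be the power of two in $[2W,4W)$. By (F1), $\mu(y,s)\ge W>s/4$. Also
$$t<16s\le256t/\varepsilon\le2^ht<M.$$
So the ancestor region of level $16s$ is a checkpoint.

*(iii) Conclusion.* By (ii), every node is reached from a checkpoint by processing at most $h+1$ regions. In each region, Steps 1 and 2 contribute $O(1)$ free operations. By Lemmas 9 and 11, Step 3 contributes $O(hL)$ canonical operations. ∎

The algorithm enumerates all sequences of operations allowed by Lemma 12, which requires no knowledge of $F$. The resulting collection $\mathcal X$ has size at most
$$n^{O(h)}M^{O(h^2L)}=n^{O(\log(1/\varepsilon))}\,2^{O(\log^6(1/\varepsilon))}.$$
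It then applies Lemma 7 with $q=O(h)$ and $\eta=\varepsilon$. The output weighs at most $(1+\varepsilon)(1+2\varepsilon)\mathrm{OPT}$. Rescaling $\varepsilon$ proves Theorem 2. ∎

## 7. Lower bounds

### 7.1 Points on a line

Let $\{0,D\}\subseteq P\subseteq[0,D]$. The intervals of a feasible family $F$ cover $[0,D]$. Take a minimal subcover, with centers $c_1<\dots<c_j$. Choose $0=y_0\le\dots\le y_j=D$ so that the $i$-th interval contains $[y_{i-1},y_i]$.

Put $e_i=c_i-(y_{i-1}+y_i)/2$. The $i$-th radius is at least $(y_i-y_{i-1})/2+|e_i|$. Summing and telescoping give
$$w(F)\ge\frac D2+\sum_i|e_i|,\qquad\sum_i(-1)^{j-i}(c_i-e_i)=\frac D2.\tag{2}$$

**Proof of Theorem 3(a).** Take a Subset Sum instance with positive integers $s_1,\dots,s_m$ and target $0\le T\le\sum s_g$. Put $B=2\sum s_g$. Let *group* $g$ consist of the two points $10^gB$ and $10^gB+(-1)^{m-g}s_g$. Define $D$ by
$$D/2=T+B\sum_{g=1}^m(-1)^{m-g}10^g.$$
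Let $P$ consist of $0$, $D$ and all groups. Group $g$ lies in $[0.9,1.1]\cdot10^gB$, and $D\ge1.8\cdot10^mB$. We claim that $\mathrm{OPT}\le D/2$ exactly when some subset sums to $T$.

Given such a subset, let $c_g$ be the second point of group $g$ if $s_g$ is selected, and the first point otherwise. Set $y_0=0$ and $y_g=2c_g-y_{g-1}$. Inductively $c_g<y_g\le2c_g$, and $2c_g<c_{g+1}$ for $g<m$. Also $y_m=2\sum_g(-1)^{m-g}c_g=D$. So the intervals $[y_{g-1},y_g]$ form a solution of cost $D/2$.

Conversely, suppose $w(F)\le D/2$. By (2), all $e_i$ vanish and the intervals are exactly $[y_{i-1},y_i]$. In particular, no center is $0$ or $D$.

If $c_i$ is the first center in group $g$, then $y_{i-1}=0$ or $y_{i-1}\le2c_{i-1}\le0.22\cdot10^gB$. Hence $y_i\ge1.58\cdot10^gB$, which is beyond the group. So each group contains at most one center.

Let $\sigma_g\in\{0,\pm1\}$ be the sign with which group $g$ occurs in the alternating sum (2). The target and the offsets $\pm s_g$ contribute at most $B$ in absolute value, so
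$$\Bigl|\sum_g\bigl(\sigma_g-(-1)^{m-g}\bigr)10^g\Bigr|\le1.$$
The coefficients are integers of absolute value at most 2, so they all vanish. Now (2) says that $T$ is the sum of the $s_g$ over the groups whose second point was used. ∎

**Proof of the lower bound in Theorem 4.** Let $D=4k+1$. Let $P$ consist of $0$, $D$ and the points $2i-1+(-1)^i/(4k)$ for $1\le i\le2k$. These last points are the midpoints of consecutive terms of the increasing sequence $2i+(-1)^ii/(2k)$, $0\le i\le2k$, which runs from $0$ to $D$. Hence $\mathrm{OPT}=D/2=2k+\frac12$.

An alternating sum of at most $k$ points of $P$ lies within $1/4$ of an integer. By (2), every solution with at most $k$ balls has $\sum|e_i|\ge1/4$. It therefore costs at least $\mathrm{OPT}+1/4$, which gives the ratio $1+1/(8k+2)$. ∎

### 7.2 General metrics

**Proof of Theorem 3(b).** Given a graph $H$ on $N$ vertices and an integer $k$, put $R=\sum_{i=1}^k2^i$ and $\theta=1/(k+1)$. Take:

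- copies $V_1,\dots,V_k$ and $E$ of the vertex set of $H$;
- a hub $z$;
- sets $\Gamma_1,\dots,\Gamma_k$ of $(k+1)(R+1)$ *guards* each.

Join each $v\in V_i$, by edges of length $2^i$, to the rest of $V_i$, to $z$, to all of $\Gamma_i$, and to the points of $E$ that $v$ dominates in $H$. Let $P$ be the resulting shortest-path metric.

Suppose $H$ has a dominating set of size at most $k$. List it as $v_1,\dots,v_k$ with $v_i\in V_i$, allowing repetitions. The balls $(v_i,2^i)$ cover $P$, and each covers $z$. So $\mathrm{OPT}\le R$.

Conversely, take a solution of cost less than $R+1$. For $i=k,\dots,1$ we find $v_i\in V_i$ of radius at least $2^i-\theta$, and *reserve* that much of its radius. Once $v_{i+1},\dots,v_k$ have been found, the total unreserved radius is less than
$$2^{i+1}-1+(k-i)\theta<2^{i+1}.\tag{3}$$

Some guard $x\in\Gamma_i$ has radius at most $\theta$. Let $y$ be a neighbor of $x$ in the solution. If $y\notin V_i$, then $|xy|\ge2^{i+1}$, and even $|xy|\ge2^{i+1}+2^j$ if $y=v_j$. Either way, the edge $xy$ needs unreserved radius at least $2^{i+1}$, contradicting (3). So $y\in V_i$, and its radius is at least $2^i-\theta$. Set $v_i=y$.

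At the end, (3) with $i=0$ shows that the unreserved radius is less than 2. Distinct points are at distance at least 2. So every $e\in E$ is adjacent in the solution to some $v_i$, with $|ev_i|<2^i+2$. Any path from $v_i$ with two or more edges has length at least $2^i+2$. Hence $v_i$ dominates $e$, and $v_1,\dots,v_k$ give a dominating set of $H$.

A $(1+\varepsilon)$-approximation with $\varepsilon=2^{-k-1}$ therefore decides the instance. Since $n=O(kN+k^22^k)$, the first assertion follows. The second follows because $k$-Dominating Set is W[2]-complete [8]. ∎
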